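\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}

\begin{document}

\title{Isometric rigidity of parabolic submanifolds\\ in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An isometric immersion $f\colon M^n\to\R^{n+p}$ is rigid when the metric of $M^n$ determines it up to a rigid motion of $\R^{n+p}$. The classical criteria for rigidity, such as those in \cite{Al} and \cite{CD}, require a second fundamental form that is far from degenerate, and they require more as the codimension grows. They say nothing about submanifolds of rank two, that is, those whose relative nullity has codimension two.

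The deformable hypersurfaces of rank two were described by Sbrana and Cartan; see \cite{DFT}. In codimension two, the submanifolds of rank two fall into the elliptic, parabolic and hyperbolic classes. Dajczer and Florit \cite{DF} studied genuine rigidity for the first two classes. Dajczer and Morais \cite{DM1} then proved that a parabolic submanifold of $\R^{n+2}$ which is nowhere ruled and nowhere surface-like is rigid in the usual sense. The hyperbolic class was settled by Florit and Freitas \cite{FF}.

Less is known in higher codimension. Parabolic submanifolds of any codimension were parametrized in \cite{DM2}, where it was also shown that those which are neither ruled nor surface-like cannot be realized as hypersurfaces. One obstacle to a rigidity theorem is that a second immersion $g\colon M^n\to\R^{n+q}$ may have large rank, as happens for compositions $h\circ f$ where $h$ is an isometric immersion of a piece of $\R^{n+p}$. Guajardo \cite{Gu} showed that $g$ factors through a flat manifold if its index of relative nullity $\nu_g$ is close to the Chern--Kuiper lower bound. For the manifolds considered here, his results cover the case $\nu_g=n-q-1$ and, more generally, the case in which the second fundamental form of $g$ on the nullity of $M^n$ spans a space of the least possible dimension $n-2-\nu_g$. They do not identify the inner factor of the composition.

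In this paper, we extend the theorem of \cite{DM1} to higher codimension of both immersions. Let $f$ be a nowhere ruled parabolic submanifold of arbitrary codimension $p$ that is nowhere a cone or a cylinder. We show that every isometric immersion $g$ with $\nu_g>0$, whatever its codimension, is locally a composition $h\circ f$ on an open dense subset. For $n\ge4$ the same holds for every isometric immersion of codimension $q\le n$. Consequently, if the derivatives of $f$ span the ambient space at each point, then $f$ is rigid for $p\le n$. Cones and cylinders are covered as well, with $n$ replaced by the essential dimension $m$ defined below. The theorem of \cite{DM1} is the case $m=3$ and $p=q=2$.

The last section shows that rigidity does not persist in all codimensions. The hypothesis on $\nu_g$ is optimal for all $n$ and $m$, and the bound on the codimension is optimal for $m=3$. For $m\ge4$ it is optimal up to a constant factor, since there are counterexamples with $q=14m$. We do not determine the exact bound for $m\ge4$.

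\section{Preliminaries}

Manifolds and maps are smooth, and $M^n$ is connected. For an isometric immersion $f\colon M^n\to\R^{n+p}$, we write $\alpha_f$ for the second fundamental form, $N_1^f$ for the span of its values, $\Delta_f$ for its kernel and $\nu_f=\dim\Delta_f$. The derivative of a vector valued function $w$ in the direction $A$ is denoted by $Aw$. We call $f$ \emph{pointwise substantial} if at every point its derivatives of all positive orders span $\R^{n+p}$. This holds, for instance, if $f$ is real analytic and lies in no hyperplane.

An isometric immersion $g$ of $M^n$ is a \emph{composition with $f$} on an open set $U$ if $g|_U=h\circ f|_U$, where $h$ is an isometric immersion of an open subset of the affine hull of $f(U)$.

To prove that a local property holds on an open dense subset, it suffices to establish it somewhere in each nonempty open set. In such proofs we shrink the domain freely. In particular, kernels, images, intersections and spans of families of sections are assumed to have constant rank.

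Suppose that $f$ has rank two, that is, $\nu_f=n-2$, and set $\Delta=\Delta_f$. The leaves of $\Delta$ are totally geodesic in $M^n$ and in $\R^{n+p}$, and the tangent space of $f$ is constant along them. The \emph{splitting tensor} is given by $C_TA=-(\nabla_AT)_{\Delta^\perp}$ for $T\in\Delta$ and $A\in\Delta^\perp$. For any isometric immersion $g$ with $\Delta\subset\Delta_g$, the Codazzi equation gives
\be\label{sym}
\alpha_g(C_TA,B)=\alpha_g(A,C_TB),\qquad A,B\in\Delta^\perp .
\ee

\begin{definition}{\em
Let $3\le m\le n$. We say that $f$ has \emph{essential dimension at least $m$} if no open subset of $M^n$ is mapped, up to a rigid motion, into a product $L^k\times\R^{n-k}$ or $CL^k\times\R^{n-k-1}$ with $k<m$. Here $L^k$ is a submanifold of $\R^{k+p}$ in the first case, and $CL^k$ is the cone over a submanifold of $\mathbb{S}^{k+p}$ in the second.}
\end{definition}

For $m=3$ this says that $f$ is nowhere surface-like, and for $m=n$ that $f$ is nowhere a cylinder or a cone. To restate the condition, regard $\R^{n+p}$ as $\R^{n+p}\times\{0\}\subset\R^{n+p+1}$ and set
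$$
\hat f=(f,1),\qquad \hat\Delta=\R\hat f\oplus f_*\Delta .
$$
The space $\hat\Delta$ is constant along each leaf of $\Delta$. Then \emph{$f$ has essential dimension at least $m$ if and only if there is no open set on which all the spaces $\hat\Delta(x)$ contain a fixed subspace $P$ with $\dim P>n-m$.} Indeed, the Euclidean factor, together with the vertex in the case of a cone, spans a common subspace of dimension $n-k$. Conversely, if $P\subset\R^{n+p}$, then $P$ is everywhere tangent and $f$ is a cylinder with factor $P$. Otherwise $P=P_0\oplus\R(o,1)$ with $P_0\subset\R^{n+p}$. Then $P_0$ and $f-o$ are everywhere tangent, so away from $o+P_0$ the submanifold is the product of $P_0$ and a cone with vertex $o$.

We use two classical results. The first is due to Cartan; see Theorem~2 in \cite{Mo}.

\begin{proposition}\label{cartan}
Let $\gamma\colon V^k\times V^k\to\R^k$ be a symmetric bilinear form with trivial kernel that is flat, i.e.,
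$\<\gamma(A,B),\gamma(A',B')\>=\<\gamma(A,B'),\gamma(A',B)\>$.
Then $\gamma=\sum_{i}(\theta_i\otimes\theta_i)\,\xi_i$ for a basis $\{\theta_i\}$ of $V^*$ and an orthogonal basis $\{\xi_i\}$ of $\R^k$.
\end{proposition}

For part $(i)$ of the second, see \cite{Gr} or Section 1.2 of \cite{HH}. Part $(ii)$ is the Cartan--Janet theorem, in the form given by the proof in Chapter III of \cite{EDS}.

\begin{proposition}\label{embed}
Any point of a Riemannian manifold of dimension $d$ has a neighborhood that admits
\begin{itemize}
\item[(i)] an isometric immersion into $\R^{d(d+3)/2}$;
\item[(ii)] if the metric is real analytic, an isometric immersion $g$ into $\R^{d(d+1)/2}$ with $\dim N_1^g=d(d-1)/2$.
\end{itemize}
\end{proposition}

\section{Parabolic submanifolds}

As in \cite{DM2}, a submanifold $f\colon M^n\to\R^{n+p}$ of rank two is \emph{parabolic} if $\dim N_1^f=2$ and there is a unit vector field $Z\in\Delta^\perp$ with $\alpha_f(Z,Z)=0$. Complete $Z$ to a local orthonormal frame $\{X,Z\}$ of $\Delta^\perp$, and set
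$$
F=\Delta\oplus\R Z,\qquad \kappa=\<\nabla_ZZ,X\>.
$$
The vectors $\alpha_f(X,X)$ and $\alpha_f(X,Z)$ are linearly independent. Hence (\ref{sym}) gives linear forms $\mu,\rho$ on $\Delta$ such that
\be\label{CT}
C_TX=\mu(T)X+\rho(T)Z,\qquad C_TZ=\mu(T)Z .
\ee
The Codazzi equation for $T,Z,Z$ now reads $\alpha_f(\nabla_TZ,Z)=0$, so that $\nabla_TZ\in F$. Therefore
\be\label{F}
\<\nabla_AB,X\>=\kappa\<A,Z\>\<B,Z\>\quad\text{for all sections $A,B$ of $F$.}
\ee
In particular, $F$ is integrable. The submanifold is \emph{ruled} if it is foliated by open subsets of $(n-1)$-dimensional affine subspaces. Since $\alpha_f(A,A)=0$ only for $A\in F$, the rulings must be the leaves of $F$. Thus $f$ is ruled on an open set exactly when $\kappa$ vanishes there.

\begin{lemma}\label{cone}
Let $f$ be parabolic of essential dimension at least $m$. On an open set, let $W\subset\Delta$ be a distribution and $E$ an integrable distribution such that $W+E=TM$. If $\nabla_YS+\mu(S)Y\in W$ for all sections $Y$ of $E$ and $S$ of $W$, then $\dim W\le n-m$.
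\end{lemma}

\proof The vectors $\sigma_S=f_*S+\mu(S)\hat f$, $S\in W$, form a subbundle $P\subset\hat\Delta$ of rank $\dim W$. Set $\hat W=P\oplus\R\hat f=f_*W\oplus\R\hat f$. For $Y\in E$ we have
$$
Y\sigma_S=f_*(\nabla_YS+\mu(S)Y)+Y(\mu(S))\hat f\in\hat W .
$$
Fix a section $\sigma$ of $P$ and write $Y\sigma\equiv\lambda(Y)\hat f$ modulo $P$. Then $Y'Y\sigma\equiv\lambda(Y)f_*Y'$ modulo $\hat W$ for sections $Y,Y'$ of $E$. As $E$ is integrable, we obtain
$\lambda(Y)Y'-\lambda(Y')Y\in W$. But $E$ has rank at least two modulo $W$, and hence $\lambda=0$.

Thus $P$ is constant along the leaf of $E$ through a point $x_0$. Since $E+\Delta=TM$, this leaf meets all nearby leaves of $\Delta$. It follows that $P(x_0)\subset\hat\Delta(x)$ for all $x$ near $x_0$, and so $\dim W\le n-m$.\qed

If $\rho$ vanished on an open set, the lemma with $W=\Delta$ and $E=TM$ would give $m\le2$. Hence, for a nowhere ruled parabolic submanifold of essential dimension at least three,
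\be\label{generic}
\kappa\ne0\quad\text{and}\quad\rho\ne0\quad\text{on an open dense subset.}
\ee

Let $\alpha$ be the second fundamental form of any isometric immersion $g$ of $M^n$. Let $\omega=X^*\wedge Z^*$, whose kernel is $\Delta$, and let $b=\|\alpha_f(X,Z)\|>0$. The Gauss equations for $f$ and $g$ give
\be\label{gauss}
\<\alpha(A,B),\alpha(A',B')\>-\<\alpha(A,B'),\alpha(A',B)\>=-b^2\omega(A,A')\,\omega(B,B').
\ee
Thus $\Delta_g\subset\Delta$, and for $T\in\Delta$,
\be\label{cubic}
\<\alpha(T,A),\alpha(B,B')\>\ \text{ is symmetric in }A,B,B'.
\ee
In particular $\|\alpha(T,A)\|^2=\<\alpha(T,T),\alpha(A,A)\>$, so that
\be\label{pos}
T\in\Delta\ \text{ and }\ \alpha(T,T)=0\quad\text{imply}\quad T\in\Delta_g .
\ee

\section{The main result}

Throughout this section, $f$ satisfies the hypotheses of the following theorem. Observe that the theorem places no restriction on $p$.

\begin{theorem}\label{main}
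Let $f\colon M^n\to\R^{n+p}$ be a nowhere ruled parabolic submanifold of essential dimension at least $m\ge3$. Let $g\colon M^n\to\R^{n+q}$ be an isometric immersion satisfying one of the following conditions:
\begin{itemize}
\item[(i)] $\nu_g>n-m$ at every point;
\item[(ii)] $q\le m$ and $m\ge4$, or $q\le2$.
\end{itemize}
Then every point of an open dense subset of $M^n$ has a neighborhood on which $g$ is a composition with $f$.
\end{theorem}

\begin{corollary}\label{rigid}
Assume further that $f$ is pointwise substantial. If $g$ satisfies $(i)$ or $(ii)$, then $q\ge p$, and equality implies that $g$ is congruent to $f$. In particular, $f$ is isometrically rigid if $p=2$, or if $m\ge4$ and $p\le m$.
\end{corollary}

For $p=2$ every parabolic submanifold is pointwise substantial, so the corollary contains the theorem of \cite{DM1}.

The first ingredient of the proof is that the metric determines $f$ among all immersions of rank two, in all codimensions.

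\begin{proposition}\label{ranktwo}
Let $g\colon M^n\to\R^{n+q}$ be an isometric immersion with $\Delta\subset\Delta_g$. Then every point of an open dense subset has a neighborhood $U$ on which $g=\iota\circ f$, where $\iota$ is an affine isometric embedding of the affine hull of $f(U)$.
\end{proposition}

\proof We work where (\ref{generic}) holds. Equations (\ref{sym}) and (\ref{CT}) give $\rho(T)\alpha_g(Z,Z)=0$ for all $T\in\Delta$, so $\alpha_g(Z,Z)=0$. As is customary in rigidity problems (cf.\ \cite{Mo}), we endow $\R^{n+p}\oplus\R^{n+q}$ with the difference $(\ ,\ )$ of the two inner products. The map $G=(f,g)$ then has totally isotropic tangent spaces. It satisfies the heat type equation
$$
ZZG=YG,\quad\text{where } Y=\nabla_ZZ\notin F .
$$
Set $w_k=Z^kG$ for $k\ge1$. For $k\ge0$, let $\cO_k$ be the module over the smooth functions generated by $w_1,\dots,w_k$ and the sections of $G_*\Delta$. Thus $\cO_0,\cO_1,\cO_2$ consist of the sections of $G_*\Delta$, $G_*F$ and $G_*TM$, respectively. We claim that, for $T\in\Delta$,
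\be\label{weights}
Z\cO_k\subset\cO_{k+1},\quad T\cO_k\subset\cO_k,\quad Y\cO_0\subset\cO_2,\quad Yw_k-w_{k+2}\in\cO_{k+1}.
\ee
The first and third inclusions follow from $\Delta\subset\Delta_f\cap\Delta_g$ and $\nabla_ZT\in F$. The second holds for $k\le1$ by (\ref{F}). It follows in general by induction from $Tw_{k+1}=ZTw_k+[T,Z]w_k$, since $[T,Z]\in F$. For the last one, we have $Yw_1=w_3+[Y,Z]G$. Then use induction and $Yw_{k+1}=ZYw_k+[Y,Z]w_k$, where $[Y,Z]w_k\in\cO_{k+2}$ because $Y$, $Z$ and $\Delta$ span $TM$.

Next we show by induction on $N$ that
\be\label{null}
(\cO_i,\cO_j)=0\quad\text{whenever } i+j\le N .
\ee
This holds for $N=2$, since $\cO_2$ is totally isotropic. Assume it for $N-1$, where $N\ge3$, and set $c_i=(w_i,w_{N-i})$ for $1\le i\le N-1$. If $N=3$, then $c_1=c_2=0$ for the same reason. If $N\ge4$, differentiating $(w_i,w_{N-1-i})=0$ along $Z$ gives
$$
c_{i+1}=-c_i,\qquad 1\le i\le N-2 .
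$$
On the other hand, differentiating $(w_1,w_{N-3})=0$ along $Y$ gives $c_3+c_1=0$, by (\ref{weights}) and the induction hypothesis. Hence all $c_i$ vanish. Finally, for $v\in\cO_0$ we have $(v,w_N)=-(Zv,w_{N-1})$. This is zero because $Zv\in\cO_1$ and $c_1=0$. Thus (\ref{null}) holds for all $N$.

By (\ref{weights}), the union of the $\cO_k$ is closed under differentiation. Where its values span a space of constant dimension, that space is therefore locally constant. It contains $G_*TM$, and it is totally isotropic by (\ref{null}). Hence $\|f(x)-f(y)\|=\|g(x)-g(y)\|$ for all $x,y$ in a small open set, and the statement follows.\qed

Now fix an isometric immersion $g\colon M^n\to\R^{n+q}$ and write $\alpha=\alpha_g$. We work in an open set $U$ on which $\nu_g$ is constant and (\ref{generic}) holds. A \emph{conjugate pair} is a pair $(W,E)$ of smooth distributions on a nonempty open subset of $U$ such that
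$$
\Delta_g\subset W\subset\Delta,\qquad\Delta_g\subset E,\qquad W+E=TM,\qquad\alpha(W,E)=0 .
$$
For example, $(\Delta_g,TM)$ is a conjugate pair. For any conjugate pair, we have $W\cap E=\Delta_g$ and $E=\{A:\alpha(A,W)=0\}$. Moreover, (\ref{cubic}) gives
\be\label{orth}
\alpha(W,TM)\perp\alpha(E,TM).
\ee
For sections $S$ of $W$ and $Y,Y'$ of $E$, the Codazzi equation reads
$$
\alpha(\nabla_{Y'}S,Y)-\alpha(\nabla_YS,Y')=\alpha(S,[Y,Y']).
$$
Both sides vanish by (\ref{orth}). Thus $E$ is integrable and
\be\label{cod}
\alpha(\nabla_YS,Y')=\alpha(Y,\nabla_{Y'}S).
\ee
For $W=\Delta$ this argument appears in \cite{Gu}. The factorization through a flat manifold in the next proof was also obtained there, under the additional assumption that $\alpha(\Delta,TM)$ spans a space of dimension $n-2-\nu_g$. The method of ruled extensions goes back to \cite{DT}.

\begin{proposition}\label{comp}
If there is a conjugate pair of the form $(\Delta,E)$, then $g$ is a composition with $f$ on a nonempty open subset of $U$.
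\end{proposition}

\proof Set $\cB=\spa\,\alpha(\Delta,TM)=\spa\,\alpha(\Delta,\Delta)$. Take sections $S,S'$ of $\Delta$ and $Y$ of $E$. The tangent component of $Y(\alpha(S,S'))$ vanishes by (\ref{orth}). Since $\nabla_SS'\in\Delta$, the Codazzi equation gives
$$
Y(\alpha(S,S'))=\alpha(\nabla_YS,S')+\alpha(S,\nabla_YS')-\alpha(\nabla_SY,S')\in\cB .
$$
Thus $\cB$ is constant in $\R^{n+q}$ along the leaves of $E$.

Let $\Omega$ be spanned by all derivatives $Y_1\cdots Y_kg$ with $k\ge1$ and $Y_i\in E$, and set $\cT=\Omega+g_*\Delta$. Then $\Omega$ is constant along the leaves of $E$. So is $\cT$, because $Y(g_*S)=g_*\nabla_YS$. Since $\cB\perp g_*E$, differentiation along $E$ gives $\cB\perp\Omega$, and hence $\cB\perp\cT$. We claim that
\be\label{Omega}
S\Omega\subset\cT\ \text{ for } S\in\Delta,\qquad\text{and}\qquad\Omega\cap g_*\Delta=g_*\Delta_g .
\ee
The first assertion follows by induction on $k$. We have $SYg=g_*\nabla_SY$, and for the inductive step we use $SYw=YSw+[S,Y]w$ and split $[S,Y]$ according to $TM=\Delta+E$. For the second, let $S$ be a section of $\Delta$ with $g_*S\in\Omega$. Then $S(g_*S)\in\cT$, so $\alpha(S,S)\in\cT\cap\cB=0$, and (\ref{pos}) gives $S\in\Delta_g$.

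Choose a point $x_0$ and a submanifold $\Sigma\ni x_0$ of a leaf of $\Delta$ such that $T\Sigma\oplus E=TM$ along $\Sigma$. By (\ref{Omega}), we have $\cT=g_*T\Sigma\oplus\Omega$ there. Denote by $Q\colon\cT\to T\Sigma$ the corresponding projection, and by $\pi$ the bundle projection of $\Omega|_\Sigma$. The map
$$
\Phi(y,v)=g(y)+v,\qquad y\in\Sigma,\quad v\in\Omega(y),
$$
embeds a neighborhood $N$ of $(x_0,0)$ in $\R^{n+q}$, and by (\ref{Omega}) its tangent space at $(y,v)$ is $\cT(y)$. Using (\ref{Omega}) and $\cB\perp\cT$, we find that its second fundamental form is
$$
\alpha_\Phi(\xi,\xi')=\alpha(\pi_*\xi,Q\Phi_*\xi').
$$
It follows from (\ref{cubic}) and the Gauss equation that $N$ is flat. We may therefore identify $N$ with an open subset of a Euclidean space.

The leaf of $E$ through $y\in\Sigma$ is mapped by $g$ into $g(y)+\Omega(y)$. Hence $g=\Phi\circ f'$ near $x_0$, where $f'$ is an isometric immersion into $N$. Its second fundamental form is the $\cT$-component of $\alpha$, so $\Delta\subset\Delta_{f'}$. By Proposition \ref{ranktwo}, we have $f'=\iota\circ f$ on a smaller open set, and there $g=(\Phi\circ\iota)\circ f$.\qed

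From now on, $(W,E)$ is a conjugate pair for which $\dim W$ is as large as possible. Set $\cV=TM/W$ and denote classes modulo $W$ by a bar. Every class has a representative in $E$, unique modulo $\Delta_g$. Thus
$$
\bar\alpha(\bar A,\bar Y)=\alpha(A,Y),\qquad A\in TM,\quad Y\in E,
$$
defines a symmetric bilinear form on $\cV$ with trivial kernel. It satisfies (\ref{gauss}) and (\ref{cubic}), and by (\ref{pos}) we have $\bar\alpha(T,T)\neq0$ for $0\ne T\in\bar\Delta$. Maximality has the following consequence:
\begin{itemize}
\item[$(*)$] \emph{On no open set is there a smooth decomposition $\cV=\cV_0\oplus\cV_1$ with $0\neq\cV_1\subset\bar\Delta$ and $\bar\alpha(\cV_0,\cV_1)=0$.}
\end{itemize}
Indeed, if $E_i\subset E$ is the preimage of $\cV_i$, then $(W+E_1,E_0)$ would be a conjugate pair with a larger first member.

\begin{lemma}\label{dich}
Either $W=\Delta$ or $\dim W\le n-m$.
\end{lemma}

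\proof Fix a section $S$ of $W$. By (\ref{cod}), and since $\bar\alpha$ has trivial kernel,
$$
\psi\bar Y=\overline{\nabla_YS+\mu(S)Y},\qquad Y\in E,
$$
is a well-defined endomorphism of $\cV$ with $\bar\alpha(\psi A,B)=\bar\alpha(A,\psi B)$. From (\ref{CT}) we have
\be\label{psi}
\psi\bar F\subset\bar\Delta,\qquad\psi\bar X+\rho(S)\bar Z\in\bar\Delta .
\ee
In particular $\im\psi^2\subset\bar\Delta$. The summands of $\cV=\ker\psi^n\oplus\im\psi^n$ are orthogonal with respect to $\bar\alpha$, so $(*)$ forces $\psi$ to be nilpotent.

If $\psi^{k+1}=0$ at a point, with $k\ge1$, then $\bar\alpha$ vanishes on $\im\psi^k\times\im\psi^k$. Hence $\im\psi^k\cap\bar\Delta=0$. For $k\ge2$ this means that $\psi^k=0$. Therefore $\psi^2=0$ and $\im\psi\cap\bar\Delta=0$. By (\ref{psi}), we conclude that $\psi\bar F=0$, and that $\psi=0$ wherever $\rho(S)=0$.

If $\rho$ vanishes identically on $W$, then $\psi=0$ for every $S$, and Lemma~\ref{cone} gives $\dim W\le n-m$. Otherwise, choose $S$ with $\rho(S)\ne0$ on an open set, and a section $Z'$ of $E$ with $\bar Z'=\psi\bar X$. Then $Z'\in F\setminus\Delta$, and
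$$
\alpha(A,Z')=\bar\alpha(\psi\bar A,\bar X)=0\quad\text{for all } A\in F .
$$
For $T\in\Delta$, both $\nabla_TZ'$ and $\nabla_{Z'}T$ lie in $F$ by (\ref{F}). Hence the Codazzi equation for $T,Z',Z'$ reduces to
$$
\alpha(T,\nabla_{Z'}Z')=0 .
$$
But $\<\nabla_{Z'}Z',X\>=\kappa\rho(S)^2\neq0$. Thus $(\Delta,\ \Delta_g\oplus\spa\{Z',\nabla_{Z'}Z'\})$ is a conjugate pair, and $W=\Delta$ by maximality.\qed

\begin{lemma}\label{codim}
Suppose that $r=n-\dim W\ge3$. Then $q\ge r$, and $q>r$ if $r\ge4$.
\end{lemma}

\proof Set $\bar K=\{A\in\cV:\bar\alpha(A,\bar\Delta)=0\}$. Then $\bar K\cap\bar\Delta=0$. Since $\bar\Delta\neq0$ has codimension two, $(*)$ gives $\dim\bar K\le1$.

Choose a section $S_0$ of $\bar\Delta$ for which $\bar\alpha(S_0,\cdot)$ has maximal rank. Its kernel is $\bar K$, by the following argument of Moore \cite{Mo}. If $\bar\alpha(S_0,A)=0$ and $S\in\bar\Delta$, then $\bar\alpha(S,A)$ lies in $\bar\alpha(S_0,\cV)$, since otherwise $S_0+tS$ would give a larger rank for small $t\ne0$. By (\ref{cubic}) it is also orthogonal to that space, so it vanishes.
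\medskip

\noindent\emph{Case $\bar K=0$.} Here $\bar\alpha(S_0,\cdot)$ is injective, so $q\ge r$. Suppose that $q=r\ge4$. Take a section $S$ of $\bar\Delta$ independent of $S_0$, and define an endomorphism $L$ of $\cV$ by $\bar\alpha(S_0,LA)=\bar\alpha(S,A)$. By (\ref{cubic}),
$$
\<\bar\alpha(LA,B),\bar\alpha(S_0,B')\>=\<\bar\alpha(S,A),\bar\alpha(B,B')\>
$$
is symmetric in $A,B,B'$. Hence $\bar\alpha(LA,B)=\bar\alpha(A,LB)$, and $L$ is self-adjoint for the inner product $\<\bar\alpha(S_0,\cdot),\bar\alpha(S_0,\cdot)\>$. Since $LS_0=S$, there are at least two eigenspaces $\cV_i$, and they satisfy $\bar\alpha(\cV_i,\cV_j)=0$ for $i\ne j$.

The normal space is the orthogonal sum of the spaces $\bar\alpha(S_0,\cV_j)$, and (\ref{cubic}) shows that $\bar\alpha(\cV_i,\cV)\subset\bar\alpha(S_0,\cV_i)$. Then (\ref{gauss}) gives $\omega(\cV_i,\cV_j)=0$ for $i\neq j$. As $\omega$ has rank two, all eigenspaces but one lie in its kernel $\bar\Delta$. This contradicts $(*)$.
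\medskip

\noindent\emph{Case $\dim\bar K=1$.} The space $\bar\alpha(\bar K,\cV)$ is nonzero. By (\ref{cubic}) it is orthogonal to $\bar\alpha(\bar\Delta,\cV)$, whose span has dimension at least $r-1$. Thus $q\ge r$. Suppose that $q=r\ge4$. Then the values of $\bar\alpha$ span the normal space, so (\ref{orth}) gives $W=\Delta_g$ and $E=TM$. Let $K=\Delta_g\oplus\R Y$ be the preimage of $\bar K$, and let $\eta$ be a unit vector field spanning $\alpha(K,TM)$. We have
$$
\alpha=\beta\eta+\gamma,\qquad\gamma\perp\eta,\qquad\beta(\Delta,\cdot)=0,\qquad\gamma(K,\cdot)=0 .
$$
The left-hand side of (\ref{gauss}), written for $\gamma$, vanishes if one entry lies in $\Delta$ or in $K$. Since $\Delta+K$ is a hyperplane, it vanishes identically. Hence $\beta$ satisfies the Gauss equation of a hypersurface, and Proposition \ref{cartan} applies to $\gamma$ on $TM/K$. Thus
$$
\gamma=\sum_{i=1}^{r-1}(\theta_i\otimes\theta_i)\,\xi_i,
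$$
where the $\theta_i$ form a basis of the annihilator of $K$. They may be chosen smooth, being eigencovectors of $\gamma(S_0,\cdot)^{-1}\gamma(A,\cdot)$, whose eigenvalues are simple for generic $A$.

Write $\omega(Y,\cdot)=\sum a_i\theta_i$. The kernel of this one-form is $\Delta+K$. If $a_i=0$ on an open set, there is a section $S_i$ of $\Delta$ with $\theta_j(S_i)=\delta_{ij}$ for all $j$. Then $\alpha(S_i,\ker\theta_i)=0$, contrary to $(*)$. After shrinking and rescaling, we may therefore assume that all $a_i=1$. Then $(\theta_1,\dots,\theta_{r-1})$ maps $\Delta$ onto the hyperplane $\sum y_i=0$ of $\R^{r-1}$. Since $r-1\geq3$, any two of the $\theta_i$ are independent on $\Delta$.

Set $\tau_i=\<\nabla^\perp\eta,\xi_i\>\wedge\theta_i$. The $\eta$-component of the Codazzi equation is
\be\label{codbeta}
(\nabla_A\beta)(A',B)-(\nabla_{A'}\beta)(A,B)=\sum_i\theta_i(B)\,\tau_i(A,A').
\ee
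For $B=T\in\Delta$, the left-hand side equals $\beta(A,\nabla_{A'}T)-\beta(A',\nabla_AT)$. This two-form vanishes for $A\in\Delta$, so it is a multiple of $\omega$. Choose $T$ with $\theta_i(T)=1$, $\theta_j(T)=-1$ and all other $\theta_l(T)=0$. We obtain $\tau_i-\tau_j=\lambda_{ij}\omega$ for some function $\lambda_{ij}$. Taking the exterior product with $\theta_i\wedge\theta_j$ gives $\lambda_{ij}=0$, because $\omega\wedge\theta_i\wedge\theta_j\neq0$.

Thus all the $\tau_i$ coincide. A two-form divisible by three independent one-forms is zero, so (\ref{codbeta}) shows that $\beta$ is a Codazzi tensor. Hence $\beta$ is locally the second fundamental form of a hypersurface whose relative nullity contains $\Delta$. This contradicts Proposition \ref{ranktwo}, since $\dim N_1^f=2$.\qed

\noindent{\it Proof of Theorem \ref{main}.} Any nonempty open set contains an open set $U$ as above. Take a conjugate pair $(W,E)$ in $U$ with $\dim W$ maximal. By Proposition \ref{comp}, it suffices to show that $W=\Delta$. If not, Lemma \ref{dich} gives
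$$
\nu_g\le\dim W\le n-m,
$$
so $(i)$ fails. Moreover, $r=n-\dim W\ge m$. Lemma \ref{codim} then gives $q\ge3$, and $q>m$ if $m\ge4$. So $(ii)$ fails as well.\qed

\noindent{\it Proof of Corollary \ref{rigid}.} The affine hull of the image of any open set is $\R^{n+p}$, so the theorem gives $q\ge p$. If $q=p$, then $h$ is locally a rigid motion. Thus $dg=R\,df$ on an open dense set, where $R$ is a locally constant orthogonal matrix.

Near an arbitrary point, choose partial derivatives of $f$ that form a basis of $\R^{n+p}$. The linear map sending them to the corresponding derivatives of $g$ is a smooth extension of $R$. Hence $R$ extends smoothly to $M^n$ with $dR=0$, and $g=Rf+v$ for a constant matrix $R$ and a constant vector $v$.\qed

\section{Nonrigid parabolic submanifolds}

In this section, we examine how far the hypotheses of Theorem \ref{main} can be relaxed. A general metric needs a codimension of order $n^2$ even for a local isometric immersion. For the metrics at hand, a linear one is enough. The flag used in the proof is a tangent analogue of the flag of higher normal spaces in \cite{DM2}.

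\begin{proposition}\label{linear}
Let $f\colon M^n\to\R^{n+p}$ be a nowhere ruled parabolic submanifold of any codimension. Then every point of an open dense subset has a neighborhood that admits an isometric immersion into $\R^{15n}$.
\end{proposition}

\proof By Proposition \ref{embed} we may assume that $n\ge6$. We work where $\kappa\neq0$. Take a surface $L^2$ transversal to $\Delta$, with coordinates $(x,z)$ such that $\partial_z\in F$. Along $L^2$, set $\cF_0=f_*TM$ and define inductively
$$
\cF_{j+1}=\ker\big(\cF_j\to\R^{n+p}/\cF_j,\quad V\mapsto\partial_zV\big).
$$
Then $\cF_1=f_*F$, and $\cF_2=f_*\Delta$ by (\ref{F}). The map $\partial_z$ embeds $\cF_j/\cF_{j+1}$ into $\cF_{j-1}/\cF_j$, so all these quotients have rank at most one.

We claim that $\partial_x\cF_j\subset\cF_{j-2}$ for $j\ge2$. This is clear for $j=2$. Assume it for $j$, and let $V$ be a section of $\cF_{j+1}$. Then both $\partial_xV$ and $\partial_z\partial_xV=\partial_x\partial_zV$ lie in $\cF_{j-2}$. Hence $\partial_xV\in\cF_{j-1}$, as claimed.

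Let $k$ be the first index with $\cF_k=\cF_{k+1}$. Then also $\cF_k=\cF_{k+2}$, and so $\cF_k$ is a constant subspace, possibly zero. Choose an orthonormal frame $e_1,\dots,e_n$ of $\cF_0$ such that $\cF_j=\spa\{e_{j+1},\dots,e_n\}$ for $j\le k$ and $e_{k+1},\dots,e_n$ are constant. By the above,
$$
\<de_i,e_j\>=0\quad\text{for } |i-j|>2 .
$$

Near a point of $L^2$, taken as the origin, parametrize the submanifold by
$$
f=c(x,z)+\sum_{i=3}^nt_ie_i(x,z),\qquad c=f|_{L^2}.
$$
Adding to $c$ a section of $\cF_2$ that vanishes at the origin, we may assume that $\<dc,e_j\>=0$ at the origin for $j\ge3$. The metric is $\sum_{j=1}^n\vartheta_j^2$, where
$$
\vartheta_j=\<df,e_j\>=\<dc,e_j\>+dt_j+\sum_{|i-j|\le2}t_i\<de_i,e_j\>
$$
and $t_1=t_2=0$. At the origin it equals $\sigma_0+\sum dt_i^2$, with $\sigma_0$ a positive definite form in $dx,dz$.

Let $\ell$ be the integer part of $n/6$. For $1\le a\le\ell$, set
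$$
I_a=\{6a-3,\dots,6a+6\}\cap\{3,\dots,n\},
$$
and let $B_a$ be the space with coordinates $x$, $z$ and $t_i$, $i\in I_a$. Then $\dim B_a\le12$, and each $\vartheta_j$ is the pullback of a form on some $B_a$. Hence the metric is a sum $\sum_a\sigma_a$, where $\sigma_a$ is a symmetric tensor on $B_a$.

Let $\sigma_a^0$ be the tensor with constant coefficients that agrees with $\sigma_a$ at the origin. Distributing each term of $\sigma_0+\sum dt_i^2$ equally among the spaces $B_a$ on which it is defined, we can write $\sum\sigma_a^0=\sum\delta_a$, with $\delta_a$ constant and positive definite on $B_a$. Then $\sigma_a-\sigma^0_a+\delta_a$ is a Riemannian metric near the origin of $B_a$, and these metrics still add up to that of $M^n$. By Proposition \ref{embed}, each of them admits a local isometric immersion into $\R^{90}$. The direct sum of these maps is an isometric immersion into $\R^{90\ell}\subset\R^{15n}$.\qed

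\begin{theorem}\label{sharp}
Let $3\le m\le n$ and $q=\min\{m(m-1)/2,\,14m\}$. Assume that $p>q$ or that $p=m=3$. Then there are
\begin{itemize}
\item[(i)] a real analytic, pointwise substantial and nowhere ruled parabolic submanifold $f\colon M^n\to\R^{n+p}$ of essential dimension at least $m$, and
\item[(ii)] an isometric immersion $g\colon M^n\to\R^{n+q}$ with $\nu_g\ge n-m$,
\end{itemize}
such that $g$ is not a composition with $f$ on any open subset. In particular, $f$ is not rigid.
\end{theorem}

\proof Choose distinct nonzero real numbers $\lambda_1,\dots,\lambda_{m+p}$, and set
$$
u(x,z)=\big(e^{\lambda_1z+\lambda_1^2x},\dots,e^{\lambda_{m+p}z+\lambda_{m+p}^2x}\big),\qquad u_j=\partial_z^ju .
$$
Then $\partial_xu=u_2$, and $u_1,\dots,u_{m+p}$ form a basis of $\R^{m+p}$ at every point by the Vandermonde determinant. Consider
$$
f_0(x,z,t)=u+t_1u_1+\dots+t_{m-2}u_{m-2},\qquad t_{m-2}>0 .
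$$
This is a pointwise substantial immersion whose tangent space $\spa\{u_1,\dots,u_m\}$ does not depend on $t$. The vectors $\partial_x\partial_zf_0$ and $\partial_x^2f_0$ are independent modulo the tangent space, while $\partial_z^2f_0=\partial_xf_0$. Thus $f_0$ is parabolic, $\Delta$ is spanned by the $\partial_{t_j}$, and $F=\Delta\oplus\R\partial_z$. Moreover $\nabla_{\partial_z}\partial_z=\partial_x\notin F$, so $\kappa$ never vanishes.

With $\hat u=(u,1)$, the space $\hat\Delta$ is spanned by $\partial_z^j\hat u$ for $0\le j\le m-2$. Suppose that a vector $\sum_jc_j\partial_z^j\hat u$ in this space is constant on an open set. Differentiating in $z$, we obtain successively $c_{m-2}=0,\dots,c_0=0$. So on no open set do the spaces $\hat\Delta$ share a nonzero vector. It follows that $f=f_0\times\mathrm{id}_{\R^{n-m}}$ satisfies $(i)$.

After restricting the domain, Propositions \ref{embed} and \ref{linear} provide an immersion $g_0$ into $\R^{m+q}$ inducing the same metric as $f_0$. Set $g=g_0\times\mathrm{id}_{\R^{n-m}}$, which satisfies $(ii)$. If $p>q$, then $g$ is nowhere a composition with $f$ for dimensional reasons. If $p=m=3$, then $q=p$ and a composition would be a local congruence. This is impossible, since we may take $\dim N_1^g=3$ whereas $\dim N_1^f=2$. In both cases, $g$ regarded as a map into $\R^{n+p}$ is not congruent to $f$.\qed

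Theorem \ref{sharp} shows that the strict inequality in condition $(i)$ of Theorem~\ref{main} cannot be weakened. It also shows that $p=2$ is the only codimension in which the hypotheses of \cite{DM1} guarantee rigidity. For $m\ge4$, the largest codimension that can be allowed in condition $(ii)$ is at least $m$ and less than $\min\{m(m-1)/2,\,14m\}$. Its exact value remains open.

\begin{thebibliography}{99}

\bibitem{Al} C. B. Allendoerfer, \emph{Rigidity for spaces of class greater than one}, Amer. J. Math. {\bf 61} (1939), 633--644.

\bibitem{EDS} R. Bryant, S. S. Chern, R. Gardner, H. Goldschmidt and P. Griffiths, \emph{Exterior differential systems}, Springer, 1991.

\bibitem{CD} M. do Carmo and M. Dajczer, \emph{A rigidity theorem for higher codimensions}, Math. Ann. {\bf 274} (1986), 577--583.

\bibitem{DF} M. Dajczer and L. Florit, \emph{Genuine rigidity of Euclidean submanifolds in codimension two}, Geom. Dedicata {\bf 106} (2004), 195--210.

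\bibitem{DFT} M. Dajczer, L. Florit and R. Tojeiro, \emph{On deformable hypersurfaces in space forms}, Ann. Mat. Pura Appl. {\bf 174} (1998), 361--390.

\bibitem{DM1} M. Dajczer and P. Morais, \emph{Isometric rigidity in codimension two}, Michigan Math. J. {\bf 58} (2009); arXiv:0903.5528.

\bibitem{DM2} M. Dajczer and P. Morais, \emph{Parabolic submanifolds of rank two}, arXiv:0904.0094.

\bibitem{DT} M. Dajczer and R. Tojeiro, \emph{On compositions of isometric immersions}, J. Differential Geom. {\bf 36} (1992), 1--18.

\bibitem{FF} L. Florit and G. de Freitas, \emph{Classification of codimension two deformations of rank two Riemannian manifolds}, Comm. Anal. Geom. {\bf 25} (2017); arXiv:1503.02624.

\bibitem{Gr} R. E. Greene, \emph{Isometric embeddings of Riemannian and pseudo-Riemannian manifolds}, Mem. Amer. Math. Soc. {\bf 97} (1970).

\bibitem{Gu} D. Guajardo, \emph{Chern-Kuiper's inequalities}, arXiv:2307.04874.

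\bibitem{HH} Q. Han and J.-X. Hong, \emph{Isometric embedding of Riemannian manifolds in Euclidean spaces}, Math. Surveys Monogr. {\bf 130}, Amer. Math. Soc., 2006.

\bibitem{Mo} J. D. Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. {\bf 44} (1977), 449--484.

\end{thebibliography}

\end{document}
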